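\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[small]{titlesec}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{assumption}[thm]{Assumption}
\newtheorem{rem}[thm]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\vf}{\varphi}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\supp}{\operatorname{supp}}

\title{Tunneling in Strong Magnetic Fields via a Mean Value Property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the bounds of Fefferman, Shapiro and Weinstein on the
eigenvalue splitting for two deep radial wells in a strong constant magnetic
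field. A mean value property of the Landau Hamiltonian evaluates the oscillatory
hopping integral exactly: the two wells interact as point sources. The remaining
estimates are elementary and use no WKB expansion, Laplace asymptotics or
special function identity. The wells need only be bounded, and the condition on
their separation is weaker than in the original theorem.
\end{abstract}

\section{Introduction}

The two lowest energy levels of a deep symmetric double well are nearly equal,
and their difference sets the rate of tunneling between the wells. Without a
magnetic field, lower bounds on this difference rest on the positivity of the
single-well ground state \cite{HS,Simon}. In a magnetic field the states attached
to the two wells differ by a rapidly oscillating phase, and cancellation becomes
possible.

Let $P=-i\nabla$ and $Ax=\frac12(-x_2,x_1)$. On $L^2(\RR^2)$ consider the Landau,
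single-well and double-well Hamiltonians
\begin{equation}
K=(P-\lambda Ax)^2,\qquad h=K+\lambda^2v_0,\qquad H=K+\lambda^2(v_0+v_d),
\end{equation}
where $v_d(x)=v_0(x-d)$, $d\in\RR^2$ and $\lambda$ is large. (Reversing the field
amounts to complex conjugation.) Let $e_0\le e_1$ and $E_0\le E_1$ be the two
lowest eigenvalues of $h$ and of $H$, counted with multiplicity, and let $\vf$ be
the normalized ground state of $h$. Our hypotheses are those of Fefferman,
Shapiro and Weinstein \cite{FSW}.

\begin{assumption}\label{ass}
\leavevmode
\begin{enumerate}
\item[(v1)] $v_0\le0$ is bounded and radial, and vanishes for $|x|>a$. We write
its minimum as $v_{\min}=-m^2$, with $m>0$.
\item[(v2)] $\vf$ is radial for large $\lambda$.
\item[(v3)] $\liminf_{\lambda\to\infty}(e_1-e_0)>0$. Equivalently, there is $g>0$
such that, for large $\lambda$,
\begin{equation}\label{gap}
\ip{\psi}{(h-e_0)\psi}\ge g\|\psi\|^2\qquad\text{whenever }\psi\perp\vf .
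\end{equation}
\end{enumerate}
\end{assumption}

\noindent{\it Our aim is to prove the main theorem of \cite{FSW} without
estimating any oscillatory integral.} We obtain it in the following form.

\begin{thm}[Bounds on the splitting]\label{thm:split}
Suppose that Assumption~\ref{ass} holds and that
\begin{equation}\label{spacing}
|d|>(2+\sqrt2)\,a .
\end{equation}
There are $C,\lambda_\star>0$, depending on $v_0$ and $d$, such that for all
$\lambda\ge\lambda_\star$
\begin{equation}\label{main}
\exp\Big(-\frac\lambda4\big(|d|^2+4m|d|\big)\Big)\ \le\ E_1-E_0\ \le\
C\lambda^{5/2}\exp\Big(-\frac\lambda4\big((|d|-a)^2-a^2\big)\Big).
\end{equation}
\end{thm}

\begin{rem}
The theorem of \cite{FSW} assumes $|d|>4(m+a)$, which implies \eqref{spacing}. It
has the same upper bound, and its lower bound carries an extra factor
$e^{-\lambda\gamma_0/4}$ with $\gamma_0=\gamma_0(v_0)>0$. It is therefore
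contained in Theorem~\ref{thm:split}, with any $\gamma_0>0$. We do not claim that
\eqref{spacing} is optimal.
\end{rem}

The magnetic translations \cite{Zak},
$(\hat R^z\psi)(x)=e^{i\lambda x\cdot Az}\psi(x-z)$, are unitary and commute with
$K$. Hence $\vf_d=\hat R^d\vf$ is the ground state of $K+\lambda^2v_d$. The
splitting is governed by the \emph{hopping coefficient}
\begin{equation}
\rho(d)=\ip{\vf}{\lambda^2v_0\vf_d}
=\lambda^2\int\overline{\vf(x)}\,v_0(x)\,e^{i\lambda x\cdot Ad}\,\vf(x-d)\,dx .
\end{equation}
This integral can be computed. Let $G>0$ be the radial Green function of $K-e_0$,
given by \eqref{G} below, and let $\Gamma>0$ be the number defined in
\eqref{Gamma}, which does not depend on $d$.

\begin{thm}[Formula and bounds for the hopping coefficient]\label{thm:hop}
Suppose that Assumption~\ref{ass} holds and that $|d|>2a$. For large $\lambda$,
\begin{equation}\label{formula}
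\rho(d)=-\Gamma^2\,G(|d|),
\end{equation}
and $|\rho(d)|$ satisfies the two bounds stated for $E_1-E_0$ in \eqref{main}.
\end{thm}

Theorem~\ref{thm:split} follows from Theorem~\ref{thm:hop} and the relation
\begin{equation}\label{key}
E_1-E_0=2|\rho(d)|\,\big(1+\OO(e^{-c\lambda})\big),
\end{equation}
which we prove under \eqref{spacing}.

\subsection{Remarks on earlier work}

The proof in \cite{FSW} expresses $\vf$ outside the well through Tricomi's
function, identifies the angular part of $\rho$ as a modified Bessel function, and
estimates the result by Laplace's method. A separate argument bounds a
normalization constant from below, and the splitting is reached through a Schur
complement and Rouch\'e's theorem.

For smooth wells with a unique non-degenerate minimum, Helffer and Kachmar
\cite{HK} verified (v2) and (v3) and found the exact exponential rate of the
splitting. Helffer, Kachmar and Sundqvist \cite{HKS} relaxed the separation
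condition, and Morin \cite{Morin} obtained a one-term asymptotic formula for
$|d|>(2+\sqrt3)a$. Morin's argument is the shortest earlier one that we know. It
moves the hopping integral to the line between the wells, performs a complex
Gaussian integration and applies Laplace's method in two variables, with WKB and
Agmon estimates as input. These works give finer information than \eqref{main},
for a smaller class of potentials. For non-radial wells the splitting can vanish
\cite{FSW-absence,Buck}.

Several of our ingredients are known. The identity $\vf=\Gamma G$ outside the well
appears in \cite{FSW-absence,Buck} and, in terms of Tricomi's function, in
\cite{FSW}. The Landau resolvent is used to represent $\rho$ as a double integral
in \cite{FSW-absence,Buck,FKSW}. Replacing a radial source by a point source is
Newton's shell theorem; for Schr\"odinger operators the idea underlies the method
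of Korringa, Kohn and Rostoker \cite{Korringa,KR}. Symmetry sectors are used for
magnetic wells in \cite{HKS,FSW-absence}, and Temple's inequality \cite{Temple}
was applied to double wells by Harrell \cite{Harrell}. The three-piece
localization in Appendix~\ref{app} is the one of \cite{FSW,FKSW}, and absorbing its
error in the exterior piece is a device from few-body theory associated with
Zhislin and Vugalter.

The simplification comes from two observations. One mean value property gives the
exterior form of $\vf$, the lower bound on $\Gamma$ and the formula
\eqref{formula}. One application of the Cauchy--Schwarz inequality then shows that
the errors in \eqref{key} are small compared with $\rho$. Apart from textbook
analysis, the only result we quote is the formula \eqref{heat} for the heat kernel
of $K$.

\subsection{An application to tight-binding models}

The reduction in \cite{SW} requires a comparison of hopping coefficients at
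different distances. By \eqref{formula} and Lemma~\ref{lem:G}(i), for $|d|>2a$,
$t\ge1$ and large $\lambda$,
\[
\frac{\rho(td)}{\rho(d)}=\frac{G(t|d|)}{G(|d|)}\le
\exp\Big(-\frac\lambda4(t^2-1)|d|^2\Big).
\]
The corresponding estimate in \cite{FSW} has $\lambda/8$ in place of $\lambda/4$,
and a constant prefactor.

\subsection{Outline of the paper}

Section~\ref{sec:single} treats one well and contains the mean value property.
Section~\ref{sec:strategy} sets up the even and odd trial states, and
Section~\ref{sec:proof} deduces Theorem~\ref{thm:split} from
Theorem~\ref{thm:hop}. The latter is proved in Section~\ref{sec:hop}, using only
Section~\ref{sec:single}. Appendix~\ref{app} contains an energy estimate.

\subsection{Notation and conventions}

\begin{enumerate}
\item $D=|d|$, $\rho=\rho(d)$, $\HH=H-e_0$ and $B_R=\{|x|<R\}$. A radial function
is identified with its profile in $r=|x|$.
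\item Unmarked norms are those of $L^2(\RR^2)$. Expressions such as
$\ip{\psi}{\HH\psi}$ are quadratic forms, with $\psi$ in the form domain.
\item Assumption~\ref{ass} is in force and $\lambda$ is large. Positive constants
$c,C$ may depend on $v_0$ and $d$, but not on $\lambda$, and may change from line
to line.
\end{enumerate}

\section{The single-well ground state}\label{sec:single}

\subsection{Sign and energy}

For radial $\psi$ we have
$|(P-\lambda Ax)\psi|^2=|\nabla\psi|^2+\frac14\lambda^2r^2|\psi|^2$. Replacing
$\vf$ by $|\vf|$ therefore does not raise the energy. Since $e_0$ is simple, we may
take $\vf\ge0$. Next,
\begin{equation}\label{energy}
\lambda-m^2\lambda^2\ \le\ e_0\ \le\ -c\lambda^2 .
\end{equation}
The first inequality holds because $K\ge\lambda$. For the second, note that $v_0$
is not zero almost everywhere, since the lowest eigenvalue of $K$ is infinitely
degenerate and (v3) holds. So $v_0$ has a Lebesgue point $z$ with $v_0(z)<0$. The
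unit vector $\phi=(\lambda/2\pi)^{1/2}e^{-\lambda r^2/4}$ satisfies
$K\phi=\lambda\phi$, and testing $h$ on $\hat R^z\phi$ gives
\[
e_0\le\lambda+\lambda^2\int v_0(x)\,\phi(x-z)^2\,dx=\lambda^2\big(v_0(z)+o(1)\big).
\]

\subsection{The Green function}

We recall Mehler's formula (see \cite{AHS}): the integral kernel of $e^{-tK}$ is
\begin{equation}\label{heat}
e^{i\lambda x\cdot Ay}\,p_t(|x-y|),\qquad
p_t(r)=\frac{\lambda}{4\pi\sinh\lambda t}\,
\exp\Big(-\frac{\lambda r^2}{4}\coth\lambda t\Big).
\end{equation}
As $e_0<0$, it follows that $(K-e_0)^{-1}$ has the kernel
\begin{equation}\label{G}
e^{i\lambda x\cdot Ay}\,G(|x-y|),\qquad G(r)=\int_0^\infty e^{e_0t}\,p_t(r)\,dt>0 .
\end{equation}

\begin{lem}\label{lem:G}
For $r,r_1,r_2>0$:
\begin{enumerate}
\item[(i)] $e^{\lambda r^2/4}G(r)$ is decreasing in $r$;
\item[(ii)] $G(r)^2\le G(r_1)G(r_2)$ if $r_1^2+r_2^2=2r^2$;
\item[(iii)] $\|G\|^2\le(8|e_0|)^{-1}$;
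\item[(iv)] $G(r)\ge(2\pi m^2\lambda)^{-1}\,e^{-\lambda(r^2+4mr)/4}$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (i) holds because $\coth\lambda t>1$. Part (ii) is the Cauchy--Schwarz
inequality, since $p_t(r)^2=p_t(r_1)p_t(r_2)$. For (iii), a Gaussian integration
gives $\|p_t\|^2=\lambda/(4\pi\sinh2\lambda t)\le(8\pi t)^{-1}$, so that
\[
\|G\|\le\int_0^\infty e^{e_0t}(8\pi t)^{-1/2}\,dt=(8|e_0|)^{-1/2}.
\]
For (iv), use $\sinh s\le\frac12e^s$, $\coth s\le1+1/s$ and \eqref{energy} to get
\[
G(r)\ge\frac{\lambda}{2\pi}\,e^{-\lambda r^2/4}
\int_0^\infty e^{-m^2\lambda^2t-r^2/(4t)}\,dt .
\]
On the range $t\ge r/(2m\lambda)$ we have $r^2/(4t)\le\lambda mr/2$, so this range
contributes at least $(m\lambda)^{-2}e^{-\lambda mr}$ to the integral.
\end{proof}

\subsection{The mean value property}

\begin{lem}\label{lem:mean}
There is a continuous function $u\ge1$ on $[0,\infty)$, depending on $\lambda$,
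such that every smooth solution of $(K-e_0)\psi=0$ in a disc $B_R$ satisfies
\[
\frac1{2\pi}\int_0^{2\pi}\psi(r\cos\theta,r\sin\theta)\,d\theta=u(r)\,\psi(0)
\qquad(0\le r<R).
\]
\end{lem}

\begin{proof}
Call the left side $M(r)$. In polar coordinates
$K=-\Delta+i\lambda\partial_\theta+\frac14\lambda^2r^2$. Averaging the equation over
$\theta$ gives $(rM')'=rQM$, where $Q(r)=\frac14\lambda^2r^2-e_0>0$. Since $M'$ is
bounded near $0$ and $M(0)=\psi(0)$, two integrations yield
\[
M(r)=\psi(0)+\int_0^r s\log(r/s)\,Q(s)\,M(s)\,ds .
\]
The kernel of this Volterra equation is non-negative and locally bounded. Its
unique continuous solution is thus $\psi(0)u(r)$, where $u$ is the Neumann series,
whose first term is $1$ and whose other terms are non-negative.
\end{proof}

The eigenvalue equation reads $(K-e_0)\vf=f$, where the source
$f=-\lambda^2v_0\vf$ is non-negative, radial, and zero for $r>a$. Define
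\begin{equation}\label{Gamma}
\Gamma=\int f(x)\,u(|x|)\,dx\ \ge\ \|f\|_{L^1}.
\end{equation}
By Lemma~\ref{lem:mean}, $f$ acts on solutions as a point source of strength
$\Gamma$:
\begin{equation}\label{newton}
\int f\psi\,dx=\Gamma\,\psi(0)\qquad
\text{if $\psi$ is a smooth solution of $(K-e_0)\psi=0$ in $B_R$, $R>a$.}
\end{equation}

\subsection{Gaussian decay outside the well}

\begin{prop}\label{prop:ext}
We have $\Gamma^2\ge8|e_0|$, and $\vf(r)=\Gamma G(r)$ for $r>a$. In particular,
$\vf$ is smooth and decreasing for $r>a$.
\end{prop}

\begin{proof}
By \eqref{G},
\[
\vf(x)=\int e^{i\lambda x\cdot Ay}\,G(|x-y|)\,f(y)\,dy .
\]
Young's inequality gives $1=\|\vf\|\le\|G\|\,\|f\|_{L^1}\le\|G\|\,\Gamma$, and
Lemma~\ref{lem:G}(iii) yields the first claim. Now fix $x$ with $|x|>a$. The
function $\psi(y)=e^{i\lambda y\cdot Ax}G(|y-x|)$ is the resolvent kernel with pole
at $x$, so it is a smooth solution of $(K-e_0)\psi=0$ in $B_{|x|}$. Since
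$y\cdot Ax=-x\cdot Ay$, the displayed integral is the complex conjugate of
$\int f\psi$. By \eqref{newton} it equals $\Gamma G(|x|)$.
\end{proof}

\begin{prop}\label{prop:decay}
Fix $\delta>0$. For large $\lambda$,
\begin{align}
\vf(r)&\le\sqrt\lambda\,e^{-\lambda(r^2-a^2)/4}&&(r\ge a+\delta),\label{phi-decay}\\
G(r)&\le\sqrt\lambda\,e^{-\lambda r^2/4}&&(r\ge\delta).\label{G-decay}
\end{align}
\end{prop}

\begin{proof}
Let $(w,r_0)$ be $(\vf,a)$ or $(G,0)$. By Lemma~\ref{lem:G} and
Proposition~\ref{prop:ext}, $\|w\|\le1$ and $e^{\lambda r^2/4}w(r)$ decreases for
$r>r_0$. Hence
\[
1\ge2\pi\,w(r)^2\int_{r_0}^r e^{\lambda(r^2-s^2)/2}\,s\,ds
=\frac{2\pi}{\lambda}\,w(r)^2\Big(e^{\lambda(r^2-r_0^2)/2}-1\Big).
\]
For $r\ge r_0+\delta$ and $\lambda\ge2/\delta^2$ the last exponential exceeds $2$,
so the right side is at least $\lambda^{-1}w(r)^2e^{\lambda(r^2-r_0^2)/2}$.
\end{proof}

\section{Even and odd orbitals, and the strategy for
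Theorem~\ref{thm:split}}\label{sec:strategy}

Let $U$ be the reflection $\psi(x)\mapsto\psi(-x)$ followed by $\hat R^d$:
\[
(U\psi)(x)=e^{i\lambda x\cdot Ad}\,\psi(d-x).
\]
This unitary operator commutes with $K$ and exchanges the two wells, so it commutes
with $\HH$. Since $d\cdot Ad=0$, we have $U^2=1$, and $U$ is self-adjoint. Thus $\HH$
is the direct sum of its restrictions to the sectors $L^2_\pm=\ker(U\mp1)$. As
$U\vf=\vf_d$, the orbitals $\psi_\pm=\vf\pm\vf_d$ lie in $L^2_\pm$. Put
\[
\xi=\HH\vf=\lambda^2v_d\vf,\qquad\sigma=\ip{\vf}{\xi},\qquad S=\ip{\vf}{U\vf}\in\RR .
\]
Using $\HH\vf_d=U\xi=\lambda^2v_0\vf_d$, we find
\begin{equation}\label{orbitals}
\|\psi_\pm\|^2=2(1\pm S),\qquad
\ip{\psi_\pm}{\HH\psi_\pm}=2(\sigma\pm\rho),\qquad
\|\HH\psi_\pm\|\le2\|\xi\| .
\end{equation}

The proof has three steps. Step~1 shows that $\sigma$ and $\|\xi\|^2$ are negligible
compared with $\rho$, and that $S$ is small. Step~2 shows that each sector contains
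exactly one low eigenvalue. Step~3 locates that eigenvalue by Temple's inequality.

\section{Proof of Theorem~\ref{thm:split}}\label{sec:proof}

\subsection{Step 1: the error terms}

Condition \eqref{spacing} ensures that $2(D-a)^2-D^2=(D-2a)^2-2a^2$ is positive. Let
$r_\star$ be its square root. By Proposition~\ref{prop:ext}, Lemma~\ref{lem:G}(ii)
and \eqref{formula},
\begin{equation}\label{CS}
\vf(D-a)^2=\Gamma^2G(D-a)^2\le\Gamma^2G(D)\,G(r_\star)=|\rho|\,G(r_\star).
\end{equation}
On $\supp v_d$ we have $0\le\vf\le\vf(D-a)$. Hence \eqref{CS} and \eqref{G-decay} give
\begin{equation}\label{errors}
|\sigma|+\|\xi\|^2\le C\lambda^4\vf(D-a)^2\le Ce^{-c\lambda}|\rho| .
\end{equation}
Every point of the plane is at distance at least $D/2>a$ from $0$ or from $d$. So, by
the Cauchy--Schwarz inequality and \eqref{phi-decay},
\[
|S|\le2\|\vf\|_{L^2(|x|\ge D/2)}\le Ce^{-c\lambda}.
\]
The Rayleigh quotients of $\psi_\pm$ therefore satisfy
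\begin{equation}\label{mu}
\mu_\pm:=\frac{\sigma\pm\rho}{1\pm S}=\pm\rho+\OO\big(e^{-c\lambda}|\rho|\big).
\end{equation}
In particular $\mu_\pm\to0$, by the upper bound in Theorem~\ref{thm:hop}.

\subsection{Step 2: one eigenvalue in each sector}

The following is proved in Appendix~\ref{app}.

\begin{prop}\label{prop:count}
Let $D>2a$. For large $\lambda$, the spectral subspace of $\HH$ for $(-\infty,g/2)$
has dimension at most two.
\end{prop}

For large $\lambda$ we have $\mu_\pm<g/4$, so both sectors meet this spectral
subspace nontrivially. Hence the spectrum of $\HH$ below $g/2$ consists of one simple
eigenvalue $z_\pm\le\mu_\pm$ in each sector $L^2_\pm$, and
$\{E_0,E_1\}=\{e_0+z_+,\,e_0+z_-\}$.

\subsection{Step 3: Temple's inequality}

By Step~2, $(\HH-z_\pm)(\HH-g/2)\ge0$ on $L^2_\pm$. Taking the expectation in
$\psi_\pm$ and using \eqref{orbitals}, we obtain
\[
(\mu_\pm-z_\pm)\Big(\frac g2-\mu_\pm\Big)\le
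\frac{\|\HH\psi_\pm\|^2}{\|\psi_\pm\|^2}-\mu_\pm^2\le C\|\xi\|^2 .
\]
Thus $0\le\mu_\pm-z_\pm\le C\|\xi\|^2$. Together with \eqref{errors} and \eqref{mu},
this gives $z_\pm=\pm\rho+\OO(e^{-c\lambda}|\rho|)$, which proves \eqref{key}. In
particular $|\rho|\le E_1-E_0\le3|\rho|$ for large $\lambda$, and \eqref{main} follows
from Theorem~\ref{thm:hop}. \qed

\section{The hopping coefficient: proof of Theorem~\ref{thm:hop}}\label{sec:hop}

The well $v_d$ vanishes in $B_{D-a}$, so $\vf_d$ is a smooth solution of
$(K-e_0)\vf_d=0$ there. Since $D-a>a$, we may apply \eqref{newton} to $\vf_d$. With
Proposition~\ref{prop:ext} this gives
\[
\rho=-\int f\,\vf_d\,dx=-\Gamma\,\vf_d(0)=-\Gamma\,\vf(D)=-\Gamma^2G(D),
\]
which is \eqref{formula}. By Proposition~\ref{prop:ext}, Lemma~\ref{lem:G}(iv) and
\eqref{energy},
\[
|\rho|\ge\frac{4|e_0|}{\pi m^2\lambda}\,e^{-\lambda(D^2+4mD)/4}
\ge e^{-\lambda(D^2+4mD)/4}
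\]
for large $\lambda$. Finally, $|\vf_d|\le\vf(D-a)$ on $\supp f$, and
$\|f\|_{L^1}\le\sqrt\pi\,a\,m^2\lambda^2$ by the Cauchy--Schwarz inequality. So
\eqref{phi-decay} yields
\[
|\rho|\le C\lambda^2\vf(D-a)\le C\lambda^{5/2}e^{-\lambda((D-a)^2-a^2)/4}.
\]
This completes the proof of Theorem~\ref{thm:hop}. \qed

\appendix

\section{An energy estimate: proof of Proposition~\ref{prop:count}}\label{app}

Fix a smooth function $\vartheta:\RR^2\to[0,\pi/2]$ equal to $0$ on $B_a$ and to
$\pi/2$ outside $B_{D/2}$. Set
\[
\chi_0=\cos\vartheta(x),\qquad\chi_d=\cos\vartheta(x-d),\qquad
\chi_\infty=\sin\vartheta(x)\,\sin\vartheta(x-d).
\]
At each point at least one of the two angles equals $\pi/2$, so $\sum_j\chi_j^2=1$.
Also $\chi_0v_d=\chi_dv_0=\chi_\infty(v_0+v_d)=0$.

The function $W=\sum_j|\nabla\chi_j|^2$ is continuous and compactly supported. It
vanishes wherever $\chi_\infty$ does, because both angles take extreme values there.
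Hence $\chi_\infty$ is bounded away from zero on the compact set $\{W\ge g/2\}$, and
there is a constant $N$, independent of $\lambda$, with
\[
W\le\frac g2+N\chi_\infty^2 .
\]

The product rule and $\sum_j\chi_j\nabla\chi_j=0$ give the IMS formula
\[
\ip{\psi}{\HH\psi}=\sum_j\ip{\chi_j\psi}{\HH\chi_j\psi}-\int W|\psi|^2\,dx .
\]
Suppose that $\psi$ is orthogonal to $\chi_0\vf$ and to $\chi_d\vf_d$. Then
\eqref{gap} applies to $\chi_0\psi$, and its magnetic translate applies to
$\chi_d\psi$. On $\chi_\infty\psi$ the operator $\HH$ acts as $K-e_0\ge|e_0|$.
Therefore
\[
\ip{\psi}{\HH\psi}\ge g\|\chi_0\psi\|^2+g\|\chi_d\psi\|^2
+\big(|e_0|-N\big)\|\chi_\infty\psi\|^2-\frac g2\|\psi\|^2\ \ge\ \frac g2\|\psi\|^2
\]
as soon as $|e_0|\ge N+g$, which holds for large $\lambda$ by \eqref{energy}. Thus
$\HH\ge g/2$ on a subspace of codimension at most two, and the min-max principle
completes the proof. \qed

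\end{document}
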